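\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\ff}{\mathbb{F}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\GL}{\operatorname{GL}}

\begin{document}

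\title[Nontrivial intersection in exterior algebras]{A complete nontrivial intersection theorem for exterior algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bulavka, Gandini, and Woodroofe extended the Hilton-Milner theorem to self-annihilating subspaces of $k$-forms. We prove the corresponding sharp bound for $t$-self-annihilating subspaces, for all parameters and over every field, and find the extremal subspaces for all $t\geq2$. The bound comes from an exact stability theorem for the exterior version of the complete intersection theorem.
\end{abstract}

\maketitle

\section{Introduction}

A family $\cF\subseteq\binom{[n]}{k}$ is \emph{$t$-intersecting} if any two of its members share at least $t$ elements. To avoid degenerate cases, we assume whenever $t$ appears that $1\leq t<k$ and $n>2k-t$. Given $0\leq r\leq k-t$ and a set $R\subseteq[n]$ of size $t+2r$, the \emph{Frankl family}
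\[
\cA(R)=\Big\{A\in\binom{[n]}{k}:|A\cap R|\geq t+r\Big\}
\]
is $t$-intersecting. We write $\cA_r$ for $\cA([t+2r])$. Completing work begun by Erd\H{o}s, Ko, and Rado \cite{EKR}, Ahlswede and Khachatrian \cite{AK97} showed that one cannot do better.

\begin{thm}[Ahlswede-Khachatrian]\label{thm:AK}
If $\cF\subseteq\binom{[n]}{k}$ is $t$-intersecting, then $|\cF|\leq\max_r|\cA_r|$. Unless $t=1$ and $n=2k$, only Frankl families attain the bound.
\end{thm}

A $t$-intersecting family is \emph{nontrivial} if fewer than $t$ elements are common to all its members. Examples are $\cA_r$ for $r\geq1$, and
\[
\cH=\Big\{A\in\binom{[n]}{k}:[t]\subseteq A,\ |A\cap[k+1]|>t\Big\}\cup\binom{[k+1]}{k},
\]
which has size $\binom{n-t}{k-t}-\binom{n-k-1}{k-t}+t$. Put
\[
m(n,k,t)=\max\{|\cH|,|\cA_1|,\dots,|\cA_{k-t}|\}.
\]
Hilton and Milner \cite{HM} showed that $\cH$ is a largest nontrivial family when $t=1$. Frankl \cite{Frankl78} treated general $t$ for large $n$, and the full answer is again due to Ahlswede and Khachatrian \cite{AK96}.

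\begin{thm}[Ahlswede-Khachatrian]\label{thm:AKnt}
If $\cF\subseteq\binom{[n]}{k}$ is nontrivially $t$-intersecting, then $|\cF|\leq m(n,k,t)$. If $t\geq2$ and equality holds, then either $\cF$ is a Frankl family, or else $\cF$ is isomorphic to $\cH$ and
\begin{equation}\label{eq:range}
k>2t+1\quad\text{and}\quad n>(t+1)(k-t+1).
\end{equation}
\end{thm}

Our subject is the extension of these theorems to exterior algebras.

\begin{notation}
Let $\ff$ be a field of any characteristic, and let $V$ be a vector space over $\ff$ with basis $e_1,\dots,e_n$. Write $e_A$ for the exterior monomial indexed by $A\subseteq[n]$, and $\spn{\cF}$ for the span of $\{e_A:A\in\cF\}$. A subspace of $\ext^kV$ has \emph{type $\cF$} if it equals $g\spn{\cF}$ for some $g\in\GL(V)$. A \emph{Frankl subspace} is one of type $\cA_r$ for some $r$, that is, a subspace $\ext^{t+r}U\wedge\ext^{k-t-r}V$ with $\dim U=t+2r$. We write $\iota_\alpha$ for contraction by a covector $\alpha\in V^*$.
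\end{notation}

Following Scott and Wilmer \cite{SW}, we call a subspace $L$ of $\ext^kV$ \emph{$t$-self-annihilating} if
\begin{equation}\label{eq:tsa}
(\iota_{\alpha_1}\cdots\iota_{\alpha_\ell}x)\wedge(\iota_{\alpha_1}\cdots\iota_{\alpha_\ell}y)=0
\end{equation}
for all $x,y\in L$, all $0\leq\ell<t$, and all $\alpha_1,\dots,\alpha_\ell\in V^*$. For $t=1$ this says that $L\wedge L=0$, and $L$ is called \emph{self-annihilating}. The subspace $\spn{\cF}$ is $t$-self-annihilating exactly when $\cF$ is $t$-intersecting. Scott and Wilmer extended the bound of Theorem~\ref{thm:AK} to real $t$-self-annihilating subspaces; see also Woodroofe \cite{Woodroofe} for $t=1$.

We call $L$ \emph{nontrivial} if there do not exist $t$ linearly independent $1$-forms that each annihilate $L$. Ivanov and K\"ose \cite{IK} proved a Hilton-Milner theorem for $2$-forms. Bulavka, Gandini, and Woodroofe \cite{BGW}, who work in characteristic other than $2$, then proved one for all $k$.

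\begin{thm}[Bulavka, Gandini, and Woodroofe]\label{thm:BGW}
Let $n\geq2k$. A nontrivial self-annihilating subspace of $\ext^kV$ has dimension at most $\binom{n-1}{k-1}-\binom{n-k-1}{k-1}+1$.
\end{thm}

This is the case $t=1$ of our first theorem.

\begin{thm}\label{thm:main}
If $L$ is a nontrivial $t$-self-annihilating subspace of $\ext^kV$, then $\dim L\leq m(n,k,t)$. The bound is attained for all $n,k,t$. If $t\geq2$ and equality holds, then $L$ has type $\cH$ or type $\cA_r$ for some $r\geq1$.
\end{thm}

Thus, for $t\geq2$, every extremal subspace is spanned by monomials in a suitable basis. This is false for $t=1$, as we show in Example~\ref{ex:odd}.

When $n\leq(t+1)(k-t+1)$, the bounds of Theorems~\ref{thm:AK} and \ref{thm:AKnt} coincide. To obtain a meaningful Hilton-Milner theorem for all $n$, one should exclude every Frankl family, and not only the trivial ones. For $k\geq t+2$, let $h(n,k,t)$ be the largest size of a $t$-intersecting family that is contained in no Frankl family. We will deduce the bound of Theorem~\ref{thm:main} from the following stronger result.

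\begin{thm}\label{thm:stab}
Let $k\geq t+2$. The largest dimension of a $t$-self-annihilating subspace of $\ext^kV$ that is contained in no Frankl subspace is exactly $h(n,k,t)$.
\end{thm}

We do not compute $h(n,k,t)$ here; see \cite{EKL,WL} for stability results on the set side. It is enough to know that $h(n,k,t)<\max_r|\cA_r|$ in order to extend the second half of Theorem~\ref{thm:AK}. Scott and Wilmer asked for such a characterization when $t=1$, and that case was settled in \cite{BGW}.

\begin{cor}\label{cor:unique}
Suppose that $(t,n)\neq(1,2k)$. Then every $t$-self-annihilating subspace of $\ext^kV$ of dimension $\max_r|\cA_r|$ is a Frankl subspace.
\end{cor}

The proof in \cite{BGW} degenerates $L$ gradually by a slow shifting operation, and examines the step at which nontriviality is lost. We instead pass directly to the family $\cF$ of initial monomials, as in \cite{SW}, and then recover the lost information. Suppose that $\cF$ lies in a Frankl family $\cK$, while $L$ does not lie in $\spn{\cK}$. The first correction terms that leave $\cK$ tell us how to exchange one fixed set for another in some members of $\cF$. The result is a second $t$-intersecting family of the same size. If that size is large, then the second family also lies in a Frankl family. Comparing the two, we find that a change of basis removes the correction terms.

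The same method extends Theorem~\ref{thm:BGW} in a second direction. Write $L^{s+1}=0$ if every product of $s+1$ elements of $L$ vanishes. A suggestion of Seyed Fakhari to study such products in connection with the Erd\H{o}s matching conjecture is recorded in \cite[Section 5]{Woodroofe}. A \emph{cover} of a family is a set meeting all its members. Let $b(n,k,s)$ be the largest size of a family of $k$-subsets of $[n]$ that has neither $s+1$ pairwise disjoint members nor a cover of size $s$.

\begin{thm}\label{thm:nil}
Let $k\geq2$, $s\geq1$, and $n\geq(s+1)k$. If $L$ is a subspace of $\ext^kV$ with $L^{s+1}=0$, and no nonzero product of $s$ $1$-forms annihilates $L$, then $\dim L\leq b(n,k,s)$. The bound is sharp.
\end{thm}

For $k\geq3$ and $n\geq(s+\max\{25,2s+2\})k$, Frankl and Kupavskii \cite{FK} showed that $b(n,k,s)=\binom{n}{k}-\binom{n-s}{k}-\binom{n-s-k}{k-1}+1$. The case $k=2$ of Theorem~\ref{thm:nil} is closely related to work of de Seguins Pazzis \cite{dSP} on spaces of alternating matrices of bounded rank.

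In geometric language, our exchanges are torus weight vectors in a tangent space at a monomial point of a Grassmannian. Torus-invariant curves joining monomial points are familiar from the study of Hilbert schemes \cite{AS}. On set families, an exchange acts as a partial form of the compressions of Daykin \cite{Daykin}. The proofs use only linear algebra.
\smallskip

Section~\ref{sec:prelim} collects background, and Section~\ref{sec:exch} develops exchanges. We prove Theorem~\ref{thm:nil} in Section~\ref{sec:nil}, as the simplest application. We prove Theorem~\ref{thm:stab} and Corollary~\ref{cor:unique} in Section~\ref{sec:stab}. In Section~\ref{sec:nontriv} we prove Theorem~\ref{thm:main}, and show that some nearby set theorems fail in the exterior algebra.

\section{Preliminaries}\label{sec:prelim}

\subsection{Families of sets}
We write $A-i+j$ for $(A\setminus\{i\})\cup\{j\}$, and $[a,b]$ for an interval of integers. Two $k$-sets \emph{conflict} if they share fewer than $t$ elements. A family $\cF$ is \emph{shifted} if $A-j+i\in\cF$ whenever $A\in\cF$, $j\in A$, $i\notin A$, and $i<j$. The families $\cA_r$ and $\cH$ are shifted.

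\begin{lem}\label{lem:standard}
A shifted family that is contained in a Frankl family is contained in some $\cA_r$.
\end{lem}

\begin{proof}
Let $\cF\subseteq\cA(R)$ be shifted, and suppose that $i<j$ with $i\notin R$ and $j\in R$. If $A\in\cF$ contains $j$ but not $i$, then $|A\cap(R-j+i)|=|(A-j+i)\cap R|$. For any other $A$, we have $|A\cap(R-j+i)|\geq|A\cap R|$. Thus $\cF\subseteq\cA(R-j+i)$. Repeat until $R$ is an initial segment.
\end{proof}

\subsection{Exterior algebras}
A \emph{condition} is a $\GL(V)$-invariant subspace $M$ of a tensor power $(\ext^kV)^{\otimes q}$. A subspace $L$ \emph{satisfies} $M$ if $L^{\otimes q}\subseteq M$, and a family $\cF$ satisfies $M$ if $\spn{\cF}$ does. We use two conditions.

The first is the kernel $Z_s$ of the multiplication map on $(\ext^kV)^{\otimes(s+1)}$. A family satisfies $Z_s$ exactly when it has no $s+1$ pairwise disjoint members. The second is the common kernel $M_t$ of the maps that send $x\otimes y$ to the left side of \eqref{eq:tsa}. The next lemma is essentially in \cite{SW}.

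\begin{lem}\label{lem:monomial}
We have $e_A\otimes e_B\in M_t$ if and only if $|A\cap B|\geq t$.
\end{lem}

\begin{proof}
If $|A\cap B|<t$, then contracting by the dual basis vectors $e_i^*$ for $i\in A\cap B$ gives a nonzero product. If $|A\cap B|\geq t$, then any collection of fewer than $t$ covectors has a common zero $v\neq0$ in the span of $\{e_i:i\in A\cap B\}$. This $v$ is a factor of both $e_A$ and $e_B$, and remains so after contraction.
\end{proof}

\subsection{Extending the field}
It is convenient to work over an infinite field.

\begin{lem}\label{lem:field}
Let $L$ be a subspace of $\ext^kV$, let $\xi$ be transcendental, and put $\tilde L=L\otimes\ff(\xi)$.
\begin{enumerate}
\item If $L$ satisfies $Z_s$ or $M_t$, then $\tilde L$ satisfies the corresponding condition over $\ff(\xi)$.
\item If $\cK$ is shifted and $\tilde L$ lies in a subspace of type $\cK$, then so does $L$.
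\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is clear for $Z_s$. Each coordinate of the left side of \eqref{eq:tsa} is a quadratic form in each covector separately. A quadratic form that vanishes on all $e_i^*$ and $e_i^*+e_j^*$ is the zero polynomial. So we may extend scalars in one covector at a time, and then in $x$ and $y$.

For (2), let $\tilde L\subseteq g\spn{\cK}$. Since $\cK$ is shifted, $g\spn{\cK}$ depends only on the flag spanned by the successive columns of $g$. Intersect this flag with $\mathcal O^n$, where $\mathcal O$ is the ring of rational functions with no pole at $0$. As $\mathcal O$ is a principal ideal domain and the successive quotients are torsion-free, there is a basis of $\mathcal O^n$ adapted to the flag. Thus we may take $g\in\GL_n(\mathcal O)$. Now set $\xi=0$ in the relations $g^{-1}x\in\spn{\cK}$ for $x\in L$.
\end{proof}

We prove each upper bound and characterization by showing that a large $L$ lies in a subspace of type $\cK$ for a suitable shifted $\cK$. By Lemma~\ref{lem:field}, \emph{we may and do assume in these proofs that $\ff$ is infinite.}

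For $i\neq j$, let $\theta_{i\to j}$ be the derivation of $\ext V$ that sends $e_i$ to $e_j$ and kills the other basis vectors. It sends $e_A$ to $\pm e_{A-i+j}$ if $i\in A$ and $j\notin A$, and to $0$ otherwise. The transvection $e_i\mapsto e_i+\lambda e_j$ acts on $\ext^kV$ as $1+\lambda\theta_{i\to j}$. Taking the coefficient of $\lambda$, we see that every condition $M$ is invariant under $\theta_{i\to j}$, acting on tensors by the Leibniz rule.

\subsection{Initial families}
Give the set $A$ and the monomial $e_A$ the \emph{weight} $w(A)=\sum_{i\in A}3^i$. By uniqueness of balanced ternary expansions, the difference $w(C)-w(A)$ determines both $C\setminus A$ and $A\setminus C$. Weights add under tensor products. A condition $M$ is invariant under the maps $e_i\mapsto\lambda^{3^i}e_i$, so it contains the weight components of each of its elements.

The \emph{initial family} $\ini(L)$ consists of the sets $A$ such that $e_A$ is the lightest monomial of some element of $L$. By Gaussian elimination, $L$ has a basis
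\begin{equation}\label{eq:basis}
x_A=e_A+(\text{heavier terms}),\qquad A\in\ini(L).
\end{equation}
In particular, $|\ini(L)|=\dim L$. The following facts are standard; see \cite{SW} and \cite[Chapter 5]{HH}.

\begin{lem}\label{lem:initial}
If $L$ satisfies $M$, then so does $\ini(L)$. Moreover, $\ini(gL)$ is shifted for some $g\in\GL(V)$.
\end{lem}

\begin{proof}
The lightest component of $x_{A_1}\otimes\dots\otimes x_{A_q}$ is $e_{A_1}\otimes\dots\otimes e_{A_q}$. This gives the first statement.

For the second, replace $L$ by a translate for which $\cF=\ini(L)$ has least total weight. The product $\Omega$ of the $x_A$ in $\ext^{|\cF|}(\ext^kV)$ has a unique lightest term, indexed by $\cF$. Suppose that $A\in\cF$ and $A-j+i\notin\cF$, where $j\in A$, $i\notin A$, and $i<j$. Put $g_\lambda=1+\lambda\theta_{j\to i}$. In $g_\lambda\Omega$, consider the coordinate indexed by $\cF$ with $A$ replaced by $A-j+i$. It is a polynomial in $\lambda$. By comparing weights, only the lightest term of $\Omega$ contributes to its linear coefficient, which is therefore $\pm1$. So for suitable $\lambda$ the family $\ini(g_\lambda L)$ has smaller total weight, a contradiction.
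\end{proof}

\section{Exchanges}\label{sec:exch}

In this section, we fix a condition $M\subseteq(\ext^kV)^{\otimes q}$ and families $\cF\subseteq\cK$ that satisfy $M$. Let $\pi$ be the projection of $\ext^kV$ that kills the monomials indexed by $\cK$ and fixes the others.

\begin{defn}
Let $D,E\subseteq[n]$ be disjoint and nonempty, with $|D|=|E|$. If $A$ contains $E$ and is disjoint from $D$, then put $A'=(A\setminus E)\cup D$. An \emph{exchange} of $E$ for $D$ on $(\cF,\cK)$ is a linear map $\phi:\spn{\cF}\to\ext^kV$ with the following two properties. First, whenever $\phi e_A\neq0$, the set $A'$ is defined, $A'\notin\cK$, and $\phi e_A=c_Ae_{A'}$ for a scalar $c_A$. Second,
\begin{equation}\label{eq:exch}
\sum_{l=1}^q y_1\otimes\dots\otimes\phi y_l\otimes\dots\otimes y_q\in M\qquad\text{for all }y_1,\dots,y_q\in\spn{\cF}.
\end{equation}
The \emph{support} of $\phi$ is $\cS=\{A\in\cF:\phi e_A\neq0\}$. We put $\cS'=\{A':A\in\cS\}$ and $\cF^\phi=(\cF\setminus\cS)\cup\cS'$, so that $|\cF^\phi|=|\cF|$.
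\end{defn}

We keep the letters $D,E,\cS$ for the data of the exchange $\phi$ under discussion.

Since $\cK$ satisfies $M$, a linear map $\phi$ satisfies \eqref{eq:exch} if and only if $\pi\phi$ does. In particular, the restriction $\varepsilon_{i\to j}$ of $\pi\theta_{i\to j}$ to $\spn{\cF}$ is an exchange of $\{i\}$ for $\{j\}$. Its support is
\[
\cS_{i\to j}=\{A\in\cF:i\in A,\ j\notin A,\ A-i+j\notin\cK\},
\]
and this contains the support of every exchange of $\{i\}$ for $\{j\}$.

\subsection{Rigidity}
We call $(\cF,\cK)$ \emph{rigid} if every nonzero exchange has $|E|=1$ and has the full support $\cS_{i\to j}$, where $E=\{i\}$ and $D=\{j\}$.

\begin{prop}\label{prop:lift}
If $L$ satisfies $M$, $\ini(L)=\cF$, and $(\cF,\cK)$ is rigid, then $L$ lies in a subspace of type $\cK$.
\end{prop}

\begin{proof}
Take a basis as in \eqref{eq:basis}. Call a term of $x_A$ \emph{stray} if its monomial $e_C$ has $C\notin\cK$, and call $w(C)-w(A)$ its \emph{gap}. If there are no stray terms, then $L\subseteq\spn{\cK}$. Otherwise, let $\delta>0$ be the least gap of a stray term in the basis. Let $\phi e_A$ be the stray term of $x_A$ with gap $\delta$, or $0$ if there is none. The sets $D=C\setminus A$ and $E=A\setminus C$ are the same for all these terms.

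The component of $x_{A_1}\otimes\dots\otimes x_{A_q}$ of weight $\delta+\sum_l w(A_l)$ lies in $M$. Modulo $\spn{\cK}^{\otimes q}$, it is the sum in \eqref{eq:exch} with $y_l=e_{A_l}$. Indeed, if one factor is stray, then it must have gap $\delta$, and the other factors must be initial terms. Thus $\phi$ is a nonzero exchange.

By rigidity, $E=\{i\}$ and $D=\{j\}$ for some $i,j$. Choose $\lambda$ so that the exchange $\phi-\lambda\varepsilon_{i\to j}$ vanishes on some member of $\cS_{i\to j}$. By rigidity again, $\phi=\lambda\varepsilon_{i\to j}$.

Now apply the transvection $g=1-\lambda\theta_{i\to j}$. Since $\theta_{i\to j}$ raises weights by $\delta$, the forms $gx_A$ are a basis of $gL$ as in \eqref{eq:basis}. The stray terms of gap $\delta$ cancel, and none of smaller gap are created. So all stray terms now have gap greater than $\delta$. As there are finitely many possible gaps, repeating this step eventually removes every stray term.
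\end{proof}

\subsection{Reducing the size of an exchange}
When $\cF$ is shifted, we can make smaller exchanges from larger ones.

\begin{lem}\label{lem:reduce}
Let $\cF$ be shifted, let $\phi$ be an exchange with $|E|\geq2$, and let $i\in E$ and $j\in D$ with $i<j$. Then there is an exchange $\psi$ of $E-i$ for $D-j$ with the following properties, for $A\in\cF$.
\begin{enumerate}
\item If $A$ contains both or neither of $i,j$, then $\psi e_A=0$.
\item If $i\in A$ and $j\notin A$, then $\psi e_A\neq0$ exactly when $A\in\cS$ and $A'-j+i\notin\cK$.
\end{enumerate}
\end{lem}

\begin{proof}
The derivation $\sigma=\theta_{j\to i}$ preserves $\spn{\cF}$ and $M$. Apply $\sigma$ to \eqref{eq:exch}, and subtract the $q$ instances of \eqref{eq:exch} in which one $y_l$ is replaced by $\sigma y_l$. This shows that $\sigma\phi-\phi\sigma$ satisfies \eqref{eq:exch}. Hence so does $\psi=\pi(\sigma\phi-\phi\sigma)$.

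If $A$ contains both or neither of $i,j$, then $\phi e_A=\sigma e_A=0$. If it contains only $i$, then $\psi e_A=\pi\sigma\phi e_A$. If it contains only $j$, then $\psi e_A=\pm\phi e_{A-j+i}$. In each of the last two cases, a nonzero value arises by replacing $E-i$ with $D-j$.
\end{proof}

\subsection{Exchanges on \texorpdfstring{$t$}{t}-intersecting families}
For the condition $M_t$, exchanges are restricted as follows.

\begin{lem}\label{lem:exch}
Let $M=M_t$, and let $\phi$ be an exchange.
\begin{enumerate}
\item Every member of $\cF$ that conflicts with a member of $\cS'$ belongs to $\cS$.
\item The family $\cF^\phi$ is $t$-intersecting.
\item If two members of $\cS$ share exactly $t$ elements, then $|E|=1$.
\item If $E=\{i\}$ and $D=\{j\}$, and if $A\in\cS$ and $B\in\cS_{i\to j}$ share exactly $t$ elements, then $B\in\cS$.
\end{enumerate}
\end{lem}

\begin{proof}
If $A\in\cS$ and $B\in\cF\setminus\cS$, then \eqref{eq:exch} gives $e_{A'}\otimes e_B\in M_t$. So (1) follows from Lemma~\ref{lem:monomial}. Since $|A'\cap B'|=|A\cap B|$ for $A,B\in\cS$, part (2) follows from (1). So does (4), as there $|A'\cap B|=t-1$.

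For (3), let $A,B\in\cS$ with $|A\cap B|=t$, and suppose that $|E|\geq2$. Then $I=A'\cap B=(A\cap B)\setminus E$ has at most $t-2$ elements. Choose $a\in A\setminus B$ and $b\in E$. By \eqref{eq:exch},
\[
c_A\,e_{A'}\otimes e_B+c_B\,e_A\otimes e_{B'}\in M_t.
\]
Contract both factors by $e_a^*+e_b^*$ and by the $e_l^*$ for $l\in I$, and multiply. The second term vanishes, as $B'$ contains neither $a$ nor $b$. The first gives $\pm c_A\,e_{(A'\setminus I)-a}\wedge e_{(B\setminus I)-b}\neq0$. Since we used fewer than $t$ covectors, this is a contradiction.
\end{proof}

\section{Nilpotent subspaces}\label{sec:nil}

We now prove Theorem~\ref{thm:nil}, using the condition $Z_s$. Write $b=b(n,k,s)$. If an $s$-form annihilates $\spn{\cF}$, then each of its monomials indexes a cover of $\cF$. Thus the bound is attained by a monomial subspace.

Given distinct $s$-sets $T$ and $T'$, put $a=|T\setminus T'|$. Let $Y$ be obtained by adding one element outside $T\cup T'$ to the symmetric difference of $T$ and $T'$, so that $|Y|=2a+1$. Consider
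\[
\cG=\Big\{A\in\binom{[n]}{k}:A\cap T\cap T'\neq\emptyset\ \text{ or }\ |A\cap Y|\geq2\Big\}.
\]
This family has at most $(s-a)+a=s$ pairwise disjoint members. Any $s$-set omits an element of $T\cap T'$ or two elements of $Y$, and so is not a cover. Thus $|\cG|\leq b$. Every $k$-set that meets both $T$ and $T'$ belongs to $\cG$. It follows that a family of size greater than $b$ that satisfies $Z_s$ has exactly one cover of size $s$.

Suppose that $L^{s+1}=0$ and $\dim L>b$. Let $T$ be the cover of size $s$ of $\cF=\ini(L)$, and let $\cK$ consist of all $k$-sets meeting $T$. We show that $(\cF,\cK)$ is rigid.

Let $\phi$ be a nonzero exchange. The members of $\cS'$ all contain $D$, so at most one of them occurs in any pairwise disjoint collection. For $A\in\cS$ and $B_1,\dots,B_s\in\cF\setminus\cS$, relation \eqref{eq:exch} gives $e_{A'}\wedge e_{B_1}\wedge\dots\wedge e_{B_s}=0$. Thus $\cF^\phi$ satisfies $Z_s$, and has a cover $T'$ of size $s$. Since the members of $\cS'$ avoid $T$, we have $T'\neq T$ and $E\cap T\neq\emptyset$.

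We have $\cF\setminus\cS\subseteq\cG$ for any choice of $Y$. If $E$ meets $T\cap T'$, or if $|E|\geq2$, then we may choose $Y$ so that also $\cS\subseteq\cG$. This contradicts $|\cF|>b$. Hence $E=\{i\}$ with $i\in T\setminus T'$, and $D=\{j\}$ with $j\notin T$.

Since $i\notin T'$, the family $\cF^{\varepsilon_{i\to j}}$ is still covered by $T'$. It is also covered by $T-i+j$, and it satisfies $Z_s$ by the argument above. So $T'=T-i+j$. No member of $\cS_{i\to j}$ meets this set, and therefore $\cS=\cS_{i\to j}$.

By Proposition~\ref{prop:lift}, we have $L\subseteq g\spn{\cK}$ for some $g$. Then $ge_T$ annihilates $L$, which completes the proof.

\section{Subspaces outside the Frankl subspaces}\label{sec:stab}

From now on, the condition is $M_t$. Until Section~\ref{subsec:unique}, we assume that $k\geq t+2$, and write $h=h(n,k,t)$.

\subsection{Conflicts with a Frankl family}
Let $\cK=\cA(R)$, where $|R|=t+2r$, and put $p=k-t-r$. Then $r+p\geq2$, and at least $2p+1$ elements of $[n]$ lie outside $R$. Call a $k$-set \emph{inner} if it has $t+r$ elements in $R$, and \emph{outer} if it has $t+r-1$. An inner set omits $r$ elements of $R$ and has $p$ elements outside $R$. For an outer set, these numbers are $r+1$ and $p+1$. Counting inside $R$, we see that $B\in\cK$ conflicts with an outer set $C$ if and only if
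\begin{equation}\label{eq:conflict}
B\text{ is inner},\qquad R\subseteq B\cup C,\qquad\text{and}\qquad B\cap C\subseteq R.
\end{equation}
There is such a $B$ for every outer $C$.

\begin{lem}\label{lem:large}
Let $\cF\subseteq\cK$ with $|\cF|\geq h$. Then every $k$-set outside $\cK$ conflicts with a member of $\cF$. In particular, $\cK$ is the only Frankl family containing $\cF$.
\end{lem}

\begin{proof}
For $C\notin\cK$, let $N(C)$ be the family of members of $\cK$ that conflict with $C$. It suffices to show that $|\cK|-|N(C)|<h$.

We first reduce to outer sets. If $C$ is not outer, then choose $j\in C\setminus R$ and $i\in R\setminus C$, and put $C^+=C-j+i\notin\cK$. The map $B\mapsto B-j+i$ injects $N(C^+)\setminus N(C)$ into $N(C)\setminus N(C^+)$. Thus $|N(C^+)|\leq|N(C)|$, and we may replace $C$ by $C^+$.

Let $C$ be outer. The family $\cG=(\cK\setminus N(C))\cup\{C\}$ is $t$-intersecting, so it is enough to show that $\cG$ lies in no Frankl family. Suppose that $\cG\subseteq\cA(R')$, with $|R'|=t+2r'$. Take $B\in N(C)$, and notice that $B\notin\cA(R')$.

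Consider the pairs $(x,y)$ with $x\in B\setminus C$ and $y\in C\setminus B$, where $x\notin R$ or $y\in R$. For each such pair, $B-x+y$ is in $\cG$. It follows that $x\notin R'$, that $y\in R'$, and that $|B\cap R'|=t+r'-1$.

Let $X$ and $Y$ be the sets of first and second entries of these pairs. The set $B\setminus C$ has $r+1$ elements in $R$ and $p$ outside, while $C\setminus B$ has $r$ elements in $R$ and $p+1$ outside. Thus $|X|=|Y|=k-t+1$, except that $|X|=k-t$ if $r=0$, and $|Y|=k-t$ if $p=0$. We obtain
\[
2(k-t)+1\leq|X|+|Y|\leq|B\setminus R'|+|R'\setminus B|=k-t+2,
\]
contrary to $k\geq t+2$.

Finally, if $\cF$ lies in Frankl families $\cK$ and $\cK'$, then the first statement gives both $\cK'\subseteq\cK$ and $\cK\subseteq\cK'$.
\end{proof}

\subsection{Main lemma}

\begin{lem}\label{lem:main}
Let $\cK=\cA_r$, and let $\cF\subseteq\cK$ be shifted with $|\cF|\geq h$. Suppose that $\cF^\phi$ lies in a Frankl family for every exchange $\phi$ on $(\cF,\cK)$. Then $(\cF,\cK)$ is rigid.
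\end{lem}

\begin{proof}
Here $R=[t+2r]$. Let $\phi$ be a nonzero exchange, and let $\cK'=\cA(R')$ be the Frankl family containing $\cF^\phi$. Since $\phi$ moves members out of $\cK$, we have $\cK'\neq\cK$ and $|E\cap R|>|D\cap R|$. So we may fix $i\in E\cap R$ and $j\in D\setminus R$. Notice that $i<j$.

\smallskip
\noindent\emph{Step 1: if $|E|=1$, then $\cS=\cS_{i\to j}$.}
The family $\cS_{i\to j}$ consists of the inner members of $\cF$ that contain $i$ but not $j$. By Lemma~\ref{lem:large}, some $A\in\cS$ is not in $\cK'$. As $A'\in\cK'$, we have $i\notin R'$ and $j\in R'$. The family $\cF^{\varepsilon_{i\to j}}$ arises from $\cF^\phi$ by replacing $i$ with $j$ in some further members, so it too lies in $\cK'$. It also lies in $\cA(R-i+j)$. By Lemma~\ref{lem:large}, we get $\cK'=\cA(R-i+j)$. This family contains no member of $\cS_{i\to j}$, so $\cS=\cS_{i\to j}$.

\smallskip
It remains to rule out $|E|\geq2$. Among the nonzero exchanges with $|E|\geq2$, take $\phi$ with $|E|$ least. Let $\psi$ be given by Lemma~\ref{lem:reduce}.

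\smallskip
\noindent\emph{Step 2: $\psi\neq0$.}
Suppose that $\psi=0$. Then $A'-j+i\in\cK$ for each $A\in\cS$, so every member of $\cS'$ is outer. By Lemma~\ref{lem:large}, such a member conflicts with some $B\in\cF$. This $B$ is inner by \eqref{eq:conflict}, and lies in $\cS$ by Lemma~\ref{lem:exch}(1). As $B'$ is outer, we get
\begin{equation}\label{eq:balance}
|E\cap R|=|D\cap R|+1\qquad\text{and}\qquad|D\setminus R|=|E\setminus R|+1.
\end{equation}
Hence every member of $\cS$ is inner. We make two observations.
\begin{itemize}
\item[(a)] An inner set that meets $D\setminus R$, or omits an element of $E\cap R$, lies in $\cK'$.
\item[(b)] An outer set that meets $E\setminus R$, or omits an element of $D\cap R$, does not lie in $\cK'$.
\end{itemize}
Indeed, a set as in (a) conflicts with no member of $\cS'$, by \eqref{eq:conflict}. It lies in $\cK$, so it conflicts with no member of $\cF\setminus\cS$ either. Now apply Lemma~\ref{lem:large} to $\cF^\phi\subseteq\cK'$. A set as in (b) conflicts with no member of $\cS$, by \eqref{eq:conflict}. By Lemma~\ref{lem:large}, it must then conflict with a member of $\cF\setminus\cS\subseteq\cK'$.

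By \eqref{eq:balance} and $|E|\geq2$, there are $u\in D$ and $v\in E$ that are both inside $R$ or both outside $R$. Take $A\in\cS$. Then $A'\in\cK'$, while $A'-u+v\notin\cK'$ by (b). Thus $u\in R'$ and $v\notin R'$.

We claim that there is an inner set $B$ as in (a) with $v\in B$ and $u\notin B$. If $u,v\notin R$, then $p\geq1$, as $v\in A$. When $p\geq2$, let $B$ contain an element of $D\setminus R$ other than $u$. When $p=1$, we have $r\geq1$, and we let $B$ omit $i$. If instead $u,v\in R$, then $r\geq1$, as $u\notin A$. When $r\geq2$, let $B$ omit an element of $E\cap R$ other than $v$. When $r=1$, we have $p\geq1$, and we let $B$ contain $j$. The required elements exist by \eqref{eq:balance}, and the claim follows.

If $u,v\notin R$, put $C=B-z+u$ for any $z\in B\cap R$. If $u,v\in R$, put $C=B-v+z$ for any $z\notin B\cup R$. In both cases $C$ is an outer set as in (b), so $C\notin\cK'$. But $|C\cap R'|\geq|B\cap R'|$ and $B\in\cK'$, a contradiction.

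\smallskip
\noindent\emph{Step 3: the final contradiction.}
By Step 2 and minimality, $E=\{i,i^*\}$ and $D=\{j,j^*\}$. By Step 1, we have $i^*\in R$ and $j^*\notin R$, and the support of $\psi$ consists of all inner members of $\cF$ that contain $i^*$ but not $j^*$. So Lemma~\ref{lem:reduce} gives the following.
\begin{itemize}
\item[(c)] An inner member of $\cF$ that contains $i^*$ but not $j^*$ contains exactly one of $i$ and $j$. If it contains $i$, then it belongs to $\cS$.
\end{itemize}

By Lemma~\ref{lem:large}, the outer set $[t+r-1]\cup[t+2r+1,k+r+1]$ conflicts with a member of $\cF$. By \eqref{eq:conflict}, that member consists of $t-1$ elements of $[t+r-1]$, all of $[t+r,t+2r]$, and $p$ elements greater than $k+r+1$. Since $\cF$ is shifted, it contains
\[
[t-1]\cup[t+r,t+2r]\cup[k+r+2,2k-t+1].
\]
Put $P=[t,t+2r]$ and $Q=[t+2r+1,2k-t+1]$, so that $|P|=2r+1$ and $|Q|=2p+1$. Using shiftedness again, $\cF$ contains all the inner sets
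\[
[t-1]\cup X\cup Y\qquad\text{with }X\in\binom{P}{r+1}\text{ and }Y\in\binom{Q}{p}.
\]

If $E\subseteq P$, then $r\geq1$. Choose $X$ containing $i^*$ but not $i$, and $Y$ disjoint from $D$. This contradicts (c). So $|E\cap P|\leq1$.

If $D\subseteq Q$, then $p\geq1$. Choose $X$ containing $E\cap P$, and $Y$ containing $j$ but not $j^*$. This also contradicts (c). So $|D\cap Q|\leq1$.

Now choose $X_1,X_2$ that contain $E\cap P$ and share exactly one element, and choose disjoint $Y_1,Y_2\subseteq Q\setminus D$. By (c), both sets $[t-1]\cup X_l\cup Y_l$ belong to $\cS$. They share exactly $t$ elements, contrary to Lemma~\ref{lem:exch}(3).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:stab}}
Let $L$ be $t$-self-annihilating with $\dim L>h$. By Lemma~\ref{lem:initial}, we may assume that the $t$-intersecting family $\cF=\ini(L)$ is shifted. It lies in a Frankl family by the definition of $h$, and hence in some $\cA_r$ by Lemma~\ref{lem:standard}. By Lemma~\ref{lem:exch}(2), each $\cF^\phi$ also lies in a Frankl family. Lemma~\ref{lem:main} and Proposition~\ref{prop:lift} now show that $L$ lies in a Frankl subspace.

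For sharpness, it suffices to show that if $\spn{\cG}$ lies in a Frankl subspace, then $\cG$ lies in a Frankl family. Let the subspace be defined by $U\subseteq V$. By Gaussian elimination, there are $R\subseteq[n]$ and $g\in\GL(V)$ such that $U$ is spanned by $\{ge_i:i\in R\}$, and each $ge_i$ is $e_i$ plus heavier terms. Then
\[
\cG=\ini(\spn{\cG})\subseteq\ini(g\spn{\cA(R)})=\cA(R),
\]
as required.

\subsection{Proof of Corollary~\ref{cor:unique}}\label{subsec:unique}
For $k\geq t+2$, the corollary is immediate from Theorems~\ref{thm:AK} and \ref{thm:stab}. For $k=t+1$, the dimension in question is $\max\{n-t,t+2\}\geq4$, and the following lemma applies.

\begin{lem}\label{lem:small}
If $k=t+1$, then every $t$-self-annihilating subspace $L$ of $\ext^kV$ with $\dim L\geq4$ lies in a Frankl subspace.
\end{lem}

\begin{proof}
Any two distinct members of $\cF=\ini(L)$ share exactly $t$ elements. It is well known, and easy to check, that such a family has $t$ common elements or has a union of size at most $t+2$. That is, $\cF$ lies in a Frankl family $\cK$. In either case, a $k$-set outside $\cK$ conflicts with all but at most two members of $\cK$.

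So if $\phi$ is a nonzero exchange, then $|\cS|\geq2$ by Lemma~\ref{lem:exch}(1). Parts (3) and (4) of that lemma show that $(\cF,\cK)$ is rigid. Apply Proposition~\ref{prop:lift}.
\end{proof}

\section{Nontrivial subspaces}\label{sec:nontriv}

The bound of Theorem~\ref{thm:main} will follow at once from Section~\ref{sec:stab}. For the case of equality, we must also understand the exchanges on $\cH$.

\subsection{Rigidity of \texorpdfstring{$\cH$}{H}}

\begin{lem}\label{lem:H}
If $t\geq2$ and \eqref{eq:range} holds, then $(\cH,\cH)$ is rigid.
\end{lem}

\begin{proof}
Put $d=k-t$, $T=[t]$, $K=[t+1,k+1]$, and $O=[k+2,n]$. Then $|K|=d+1$, and \eqref{eq:range} gives
\[
d\geq t+2\qquad\text{and}\qquad|O|\geq td+1\geq2d+t-1.
\]
The members of $\cH$ are the sets $T\cup X$, where $X$ is a $d$-subset of $K\cup O$ that meets $K$, together with the $t$ \emph{special} members $(T\cup K)-l$ for $l\in T$. Let $\phi$ be a nonzero exchange. We use Lemma~\ref{lem:exch} throughout.

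Some member of $\cS'$ does not contain $T$. Indeed, if $C\in\cS'$ contains $T$, then it avoids $K$, and so conflicts with every special member. These members then lie in $\cS$. Since $t\geq2$, their union contains $T$, so $D\cap T=\emptyset$. Thus the image of a special member does not contain $T$.

We next show that $|E|=1$. Let $C\in\cS'$ with $T\not\subseteq C$. Suppose first that $|K\setminus C|\geq2$. At least $n-t-k=|O|+1-t\geq2d$ elements lie outside $T\cup C$, so among them we can find disjoint $d$-sets $X_1,X_2$ that each meet $K$. The sets $T\cup X_1$ and $T\cup X_2$ conflict with $C$, so they lie in $\cS$. They share exactly $t$ elements, and hence $|E|=1$.

Suppose instead that $|K\setminus C|\leq1$. Then $|C\cap O|\leq t$, so there are disjoint $(d-1)$-sets $Y_1,Y_2\subseteq O\setminus C$. Since $C$ is not special, there is $a\in K$ with $|C\cap(T+a)|<t$. Both sets $B_l=(T+a)\cup Y_l$ conflict with $C$, and so lie in $\cS$. Hence $E\subseteq T+a$. If $|E|\geq2$, then $B_1'$ does not contain $T$. As $B_1'$ contains $Y_1$, it has at most $t+1$ elements in $K$, so $|K\setminus B_1'|\geq d-t\geq2$. The previous paragraph applied to $B_1'$ now gives a contradiction.

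Thus $E=\{i\}$ and $D=\{j\}$. Since $\cS_{i\to j}$ is nonempty, either $i\in K$ and $j\in O$, or else $i\in T$ and $j\notin T$. Join two members of $\cS_{i\to j}$ when they share exactly $t$ elements. By Lemma~\ref{lem:exch}(4), it suffices to show that this graph is connected.

If $i\in K$ and $j\in O$, then the vertices are the special members and the sets $(T+i)\cup Y$ with $Y\subseteq O-j$. Each vertex of the first kind is joined to each vertex of the second.

Now let $i\in T$. Every member of $\cH$ that meets $O$ and omits $j$ is a vertex. Call such a vertex \emph{thin} if it has exactly one element in $K$. For two thin vertices $B_1,B_2$, at least $d+1$ elements lie outside $(B_1\cup B_2)+j$, including elements of both $K$ and $O$. So $B_1$ and $B_2$ have a common neighbor.

Finally, every vertex has a thin neighbor. A special vertex is joined to all thin vertices. For a vertex $T\cup X$, we have $X+j\neq K$, since otherwise its image would be special. So we may choose one element of $K$ and $d-1$ elements of $O$, all outside $X+j$. Together with $T$, these form a thin neighbor.
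\end{proof}

\begin{cor}\label{cor:reverse}
Suppose that $t\geq2$ and \eqref{eq:range} holds. If $\phi$ is an exchange on a pair $(\cF,\cK)$, and $\cF^\phi$ is isomorphic to $\cH$, then so is $\cF$.
\end{cor}

\begin{proof}
We may assume that $\phi\neq0$ and, after relabeling, that $\cF^\phi=\cH$. Define $\psi$ on $\spn{\cH}$ by $\psi e_{A'}=c_A^{-1}e_A$ for $A\in\cS$, and by $\psi e_B=0$ for $B\in\cF\setminus\cS$. For $A,B\in\cS$,
\[
\psi e_{A'}\otimes e_{B'}+e_{A'}\otimes\psi e_{B'}=(c_Ac_B)^{-1}(e_A\otimes\phi e_B+\phi e_A\otimes e_B)\in M_t.
\]
The other instances of \eqref{eq:exch} hold because $\cF$ is $t$-intersecting. Thus $\psi$ is an exchange on $(\cH,\cH)$, and $\cH^\psi=\cF$. By Lemma~\ref{lem:H}, we have $\cF=\cH^{\varepsilon_{i\to j}}$ for some $i,j$. As $\cH$ is shifted and $\cS_{i\to j}$ is nonempty, we have $i<j$, and $\cF$ is the image of $\cH$ under the transposition of $i$ and $j$.
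\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Write $m=m(n,k,t)$. The subspaces $\spn{\cH}$ and $\spn{\cA_r}$ for $r\geq1$ are annihilated by no nonzero $1$-form, so the value $m$ is attained.

Let $L$ be nontrivial. If $L$ lies in a subspace of type $\cA_r$, then $r\geq1$ and $\dim L\leq|\cA_r|\leq m$. If also $\dim L=m$, then $L$ has type $\cA_r$. It remains to consider subspaces that lie in no Frankl subspace.

For $k=t+1$, such a subspace has $\dim L\leq3\leq t+2=m$ by Lemma~\ref{lem:small}, and the inequality is strict if $t\geq2$. For $k\geq t+2$, Theorem~\ref{thm:stab} gives $\dim L\leq h(n,k,t)$. A family that lies in no Frankl family is nontrivial, so $h(n,k,t)\leq m$ by Theorem~\ref{thm:AKnt}. This proves the bound.

Finally, let $t\geq2$ and $k\geq t+2$. We show that any $t$-self-annihilating $L$ of dimension $m$ has type $\cH$ or lies in a Frankl subspace. By Lemmas~\ref{lem:field} and \ref{lem:initial}, we may assume that $\cF=\ini(L)$ is shifted. Call a family \emph{exceptional} if it is isomorphic to $\cH$ and \eqref{eq:range} holds. By Theorem~\ref{thm:AKnt}, a $t$-intersecting family of size $m$ is exceptional or lies in a Frankl family.

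If $\cF$ is exceptional, then $L$ has type $\cH$ by Lemma~\ref{lem:H} and Proposition~\ref{prop:lift}. Otherwise $\cF\subseteq\cA_r$ for some $r$, by Lemma~\ref{lem:standard}. By Corollary~\ref{cor:reverse}, no $\cF^\phi$ is exceptional, so each lies in a Frankl family. Since $|\cF|\geq h(n,k,t)$, Lemma~\ref{lem:main} applies. By Proposition~\ref{prop:lift}, the subspace $L$ lies in a Frankl subspace. This completes the proof.

\subsection{Two limiting examples}
Both examples have $t=1$. They use the fact that a form of odd degree has square zero, as does an example of Woodroofe \cite[Section 5]{Woodroofe} for $n=2k$. The first shows that the characterization in Theorem~\ref{thm:main} needs $t\geq2$.

\begin{example}\label{ex:odd}
Let $k\geq3$ be odd, and let $n>2k$. In the monomial basis of $\spn{\cH}$, replace $e_{[2,k+1]}$ by
\[
x=e_{[2,k+1]}+e_1\wedge e_{[k+2,2k]}.
\]
The resulting subspace $L$ is nontrivial and self-annihilating, and has the extremal dimension $|\cH|$.

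Suppose that a decomposable element of $L$ has a nonzero coefficient of $x$. Setting $e_1=0$ takes it to a nonzero multiple of $e_{[2,k+1]}$, so all its factors lie in the span of $e_1,\dots,e_{k+1}$. This is impossible, as it involves $e_{k+2}$. Thus $L$ is not spanned by decomposable forms, and is not monomial in any basis.
\end{example}

One might hope that Theorem~\ref{thm:BGW} extends in the same way to larger covering numbers. This is false.

\begin{example}
Let $k\geq5$ be odd and fixed, and let $n\to\infty$. Frankl \cite{Frankl80} showed that an intersecting family of $k$-sets with no cover of size $2$ has at most $(k^2-k+1+o(1))\binom{n}{k-3}$ members.

Take disjoint $k$-sets $A,B\subseteq[2,n]$. Let $L$ be spanned by $e_A+e_B$ and by the monomials $e_C$, where $C$ contains $1$ and meets both $A$ and $B$. Then $L$ is self-annihilating, and $\dim L=(k^2+o(1))\binom{n}{k-3}$. A $2$-form that annihilates all the $e_C$ has the form $e_1\wedge v$, with $v$ in the span of $e_2,\dots,e_n$. If it also annihilates $e_A+e_B$, then $v\wedge e_A=v\wedge e_B=0$, so $v=0$. Thus no nonzero $2$-form annihilates $L$, although $\dim L$ exceeds the bound for sets.
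\end{example}

\end{document}
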